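\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Lagrange multipliers and adiabatic limits\\ by a contraction in $L^2$}
\author{Claude}
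\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Restrict a function to a compact regular level set of a second function.
Frauenfelder and Weber showed that its gradient flow lines of index
difference one inject into those of the Lagrange multiplier function,
once the metric in the multiplier direction is small. We give a short
proof. In coordinates that straighten the gradient of the constraint,
the multiplier enters linearly and with constant coefficient. One
integration by parts then bounds the inverse of the linear part
uniformly, and what remains is a small Lipschitz map on $L^2$. We obtain
the same injection with the same estimates, and uniqueness in a
neighborhood that does not shrink with the parameter.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Lagrange's rule trades a constraint for an extra variable. Let $F$ and
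$H$ be smooth functions on a Riemannian manifold $(M,G)$ of dimension
$n+1$. Assume that zero is a regular value of $H$ and that
$\Sigma:=H^{-1}(0)$ is compact. Let $f$ and $g$ be the restrictions of
$F$ and $G$ to $\Sigma$, and write $\bn$ and $\nabla$ for gradients and
Levi-Civita connections on $M$ and on $\Sigma$. Along $\Sigma$ we have
\[
   \nabla f=\bn F+\chi\,\bn H,\qquad
   \chi:=-\frac{G(\bn F,\bn H)}{|\bn H|^2}.
\]
The rule says that the critical points of the \textbf{Lagrange multiplier
function} $F_H(u,\tau)=F(u)+\tau H(u)$ on $M\times\R$ are the pairs
$(x,\chi(x))$ with $x$ critical for $f$.

To compare flow lines as well, give $M\times\R$ the metric
$G\oplus\eps^2$ with $\eps>0$ small. The downward gradient equation of
$F_H$ is then
\begin{equation}\label{eq:eps}
   u'+\bn F(u)+\tau\bn H(u)=0,\qquad \tau'+\eps^{-2}H(u)=0 .
\end{equation}
For critical points $x^\mp$ of $f$, the \textbf{ambient moduli space}
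$\Mm^\eps_{x^-,x^+}$ consists of the solutions $(u,\tau)$ on $\R$ that
tend to $(x^\mp,\chi(x^\mp))$ as $s\to\mp\infty$. The \textbf{base moduli
space} $\Mm^0_{x^-,x^+}$ consists of the solutions $q\colon\R\to\Sigma$ of
$q'+\nabla f(q)=0$ that tend to $x^\mp$. Linearizing the two equations at
$q$ and at $(q,\chi(q))$ gives the operators
\begin{align*}
   D^0_q\eta&=\nabla_s\eta+\nabla_\eta\nabla f,\\
   D^\eps_q(X,\ell)&=\bigl(\bn_sX+\bn_X\bn F+\chi(q)\bn_X\bn H+\ell\,\bn H,\;\;
   \ell'+\eps^{-2}dH(q)X\bigr).
\end{align*}
They map $W^{1,2}$ sections to $L^2$ sections of $q^*T\Sigma$ and of
$q^*TM\oplus\R$, respectively. The pair $(f,g)$ is \textbf{Morse--Smale}
if $f$ is Morse and every $D^0_q$ is onto. Let
$(D^\eps_q)^*\colon W^{1,2}\to L^2$ be the formal adjoint for the $L^2$
inner product defined by $G\oplus\eps^2$.

We give a new proof of the main theorem of Frauenfelder and
Weber~\cite{FW22}, together with the existence and uniqueness statements
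that define the map in it.

\begin{theoremABC}\label{thm:main}
If $(f,g)$ is Morse--Smale, there are $c>0$ and $\delta_0,\eps_0\in(0,1]$
such that the following holds for all $\eps\in(0,\eps_0]$ and all critical
points $x^\mp$ of $f$ of index difference one.
\begin{itemize}
\item[\rm(i)] {\rm\bf(Existence)}
For each $q\in\Mm^0_{x^-,x^+}$ there is a smooth
$(X,\ell)\in\im(D^\eps_q)^*$ with
\begin{equation}\label{eq:T}
   (\Exp_qX,\;\chi(q)+\ell)\in\Mm^\eps_{x^-,x^+}
\end{equation}
and
\begin{equation}\label{eq:bounds}
\begin{gathered}
   \norm{X}+\eps\norm{\ell}+\eps\norm{\bn_sX}+\eps^2\norm{\ell'}\le c\eps^2,\\
   \norm{X}_\infty+\eps\norm{\ell}_\infty\le c\eps^{3/2}.
\end{gathered}
\end{equation}
\item[\rm(ii)] {\rm\bf(Uniqueness)}
This pair is the only element of $\im(D^\eps_q)^*$ that
satisfies~\eqref{eq:T} and $\norm{X}_\infty\le\delta_0$.
\item[\rm(iii)] {\rm\bf(Injectivity)}
The map $\Tt^\eps\colon\Mm^0_{x^-,x^+}\to\Mm^\eps_{x^-,x^+}$ that sends
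$q$ to the solution~\eqref{eq:T} commutes with time shifts and is
injective.
\end{itemize}
\end{theoremABC}

\begin{remark}
Parts (i), (ii), (iii) correspond to Theorems 6.1, 6.2 and A
of~\cite{FW22}, and $\Tt^\eps$ is the map defined there. Part (ii) is
stronger than the original, which requires
$\norm{X}_\infty\le\delta_0\sqrt\eps$. The standing assumptions
of~\cite{FW22} that $G$ is complete and $H$ is proper near zero are not
needed. Surjectivity of $\Tt^\eps$ is not part of the theorem
in~\cite{FW22}, and we do not treat it.
\end{remark}

\begin{convention}[Notation]
A prime means $d/ds$. The symbols $\norm{\cdot}$ and
$\inner{\cdot}{\cdot}$ denote the norm and inner product of $L^2$ over
$\R$, or of $L^2\times\R$. Pointwise norms are written $|\cdot|$. The
exponential maps of $M$ and $\Sigma$ are $\Exp$ and $\exp$. Constants $C$
may change from line to line and may depend on $q$, but never on $s$,
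$\eps$, or the radius $\delta$ of Section~\ref{sec:fix}.
\end{convention}

\subsection{Outline}

\textbf{Section~\ref{sec:flows} ``Downward gradient flows''.}
The natural unknown for the multiplier is $p=\eps\ell$. In a general
chart the term $\tau\bn H(u)$ then puts a product of unknowns, with a
factor $\eps^{-1}$, into the equation for the directions along $\Sigma$.
We choose a chart in which $\bn H$ is a coordinate vector field. This
product disappears, and~\eqref{eq:eps} becomes a system without negative
powers of $\eps$.

\smallskip\noindent
\textbf{Section~\ref{sec:linear} ``Linear estimates''.}
Up to a term of size $\eps$, the linear part is triangular. One diagonal
block is $D^0_q$. The other is skew-adjoint plus positive, so its inverse
is bounded independently of $\eps$.

\smallskip\noindent
\textbf{Section~\ref{sec:fix} ``Fixed point argument -- ambient solutions''.}
The nonlinear part contains no derivative of the unknown and has a small
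Lipschitz constant on $L^2$. Banach's fixed point theorem gives existence,
uniqueness and the bounds at the same time.

\subsection{Earlier work and general perspective}

Frauenfelder~\cite[App.~A]{Fra06} compared the Morse homologies of $F_H$
and $f$ by deforming $F$, and mentioned the adiabatic limit as another
possible route. Schecter and Xu~\cite{SX14} carried it out for compact
$M$, where they obtain a bijection of flow lines. They give two proofs.
One applies the implicit function theorem on a Banach manifold of paths
with parameter-dependent norms. The other uses geometric singular
perturbation theory, which rests on the invariant manifold theorems of
Fenichel~\cite{Fen79}. Frauenfelder and Weber~\cite{FW22} allow
noncompact $M$ and follow the scheme of Dostoglou and
Salamon~\cite{DS94}. They compare $D^\eps_q$ with $D^0_q$ through an
$\eps$-dependent projection and commutator estimates, prove two quadratic
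estimates, run a Newton iteration, and argue separately for uniqueness.

The proof below needs no invariant manifolds, no comparison projection,
and no nonlinear estimate beyond the mean value theorem. Besides basic
functional analysis it quotes only the two textbook facts on the base
flow in Section~\ref{sec:base}.

Several ingredients are borrowed. The approximate solution $(q,\chi(q))$,
the normalization by $\im(D^\eps_q)^*$, the weights in~\eqref{eq:bounds}
and the separation argument in Section~\ref{sec:inj} are those
of~\cite{FW22}. Our integration by parts is a simpler form of the
cancellation in their ambient linear estimate. Splitting into tangential
and normal variables is common to~\cite{SX14} and~\cite{FW22}. Cutting off
a nonlinearity to obtain a contraction is the classical Lyapunov--Perron
device; for contraction arguments in singular perturbation problems
see~\cite{Sak90,BS99}. What we add is the chart, built from the flow of
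$\bn H$ itself, and the scaling that goes with it. (The normal form
in~\cite[\S2.1]{FW22} uses the flow of $\bn H/|\bn H|^2$, which simplifies
$H$ but not its gradient.) The choice relies on there being one
constraint, since several gradients need not commute.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Downward gradient flows}\label{sec:flows}

\subsection{Base flow}\label{sec:base}

Let $(f,g)$ be Morse--Smale and let $x^\mp$ have index difference one. As
$\Sigma$ is closed, the following facts hold; see~\cite[Ch.~2]{Sch93}.
\begin{itemize}
\item[(B1)] Up to time shift, $\Mm^0_{x^-,x^+}$ is finite.
\item[(B2)] For $q\in\Mm^0_{x^-,x^+}$ the velocity $q'$ lies in $W^{1,2}$
and spans the kernel of the surjective operator $D^0_q$.
\end{itemize}
We fix one such $q$ until Section~\ref{sec:inj}.

\subsection{Ambient flow in a straightening chart}

Let $E(s)\colon\R^n\to T_{q(s)}\Sigma$ be a parallel orthonormal frame
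along $q$, and let $\psi_r$ be the local flow of $\bn H$. For small
$y=(\xi,r)\in\R^n\times\R$ define the \textbf{straightening chart}
\[
   \Psi_s(y):=\psi_r\bigl(\exp_{q(s)}E(s)\xi\bigr).
\]
By construction
\begin{equation}\label{eq:straight}
   \Psi_s(0)=q(s),\qquad \partial_r\Psi_s=\bn H\circ\Psi_s .
\end{equation}
The derivative $I=I(s):=d\Psi_s(0)$ is the isomorphism
$Iy=E\xi+r\bn H(q)$ onto $T_{q(s)}M$. Define maps $v,w,h,\Theta$, with
values in $\R^n$, $\R$, $\R$, $T_{q(s)}M$, by
\begin{align*}
   (v,w)(s,y)&:=-d\Psi_s(y)^{-1}\Bigl(\partial_s\Psi_s(y)
      +\bigl(\bn F+\chi(q(s))\bn H\bigr)\big|_{\Psi_s(y)}\Bigr),\\
   h(s,y)&:=H(\Psi_s(y)),\qquad
   \Theta(s,y):=\Exp_{q(s)}^{-1}\Psi_s(y).
\end{align*}
All four vanish at $y=0$; for $(v,w)$ this is the equation
$q'+\nabla f(q)=0$. We write their derivatives in $y$ as
\[
   dv(s,0)y=A\xi+br,\qquad dh(s,0)y=ar,\qquad d\Theta(s,0)=I,
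\]
where $A$, $b$ and $a=|\bn H(q)|^2$ depend on $s$.

These objects are controlled uniformly in $s$. Indeed, $E$ is a flow line
of the horizontal lift of $-\nabla f$ to the orthonormal frame bundle of
$\Sigma$. So $\Psi,v,w,h,\Theta$ are smooth functions of $(E(s),y)$, and
the frame bundle is compact. Hence there is $\rho>0$ such that on
$|y|\le\rho$ all these maps are defined, $\Psi_s$ and $\Theta(s,\cdot)$
are embeddings, and all derivatives of $v,w,h,\Theta$ and of the inverse
of $\Theta(s,\cdot)$ are bounded uniformly in $s$. In particular, $I$
identifies the $L^2$ and $W^{1,2}$ spaces of $\R^{n+1}$ and $q^*TM$, and
$X(s)=\Theta(s,y(s))$ satisfies
\begin{equation}\label{eq:Xy}
   C^{-1}|y|\le|X|\le C|y|,\qquad |\bn_sX|\le C(|y|+|y'|).
\end{equation}

\begin{lemma}[Equation in the chart]\label{le:chart}
Let $u(s)=\Psi_s(y(s))$ and $\tau=\chi(q)+\ell$, and put $p:=\eps\ell$.
Then $(u,\tau)$ solves~\eqref{eq:eps} if and only if
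\begin{equation}\label{eq:system}
   \xi'=v(s,y),\qquad
   \eps p'+h(s,y)=-\eps^2\chi(q)',\qquad
   \eps r'+p=\eps w(s,y).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:straight} we have $\ell\,\bn H(u)=d\Psi_s(y)(0,\ell)$. With
the chain rule this gives
\begin{equation}\label{eq:pullback}
   u'+\bn F(u)+\tau\bn H(u)
   =d\Psi_s(y)\bigl(\xi'-v(s,y),\;r'+\ell-w(s,y)\bigr).
\end{equation}
This accounts for the first and third equations in~\eqref{eq:system}. The
second is $\eps^2\tau'+H(u)=0$.
\end{proof}

\subsection{Linearized operators}

\begin{lemma}[Operators in the chart]\label{le:operators}
Put $D\xi:=\xi'-A\xi$. Then $D^0_q(E\xi)=E\,D\xi$ and
\[
   D^\eps_q(Iy,\ell)=\Bigl(I\bigl(D\xi-br,\;r'+\ell-dw(s,0)y\bigr),\;\;
   \ell'+\eps^{-2}ar\Bigr).
\]
\end{lemma}

\begin{proof}
Replace $(y,\ell)$ by $(ty,t\ell)$ in~\eqref{eq:pullback} and
differentiate covariantly at $t=0$. The left side gives the first
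component of $D^\eps_q(Iy,\ell)$. On the right, $d\Psi_s$ is applied to a
vector that vanishes at $t=0$, so only this vector is differentiated. The
second component follows from $dH(q)Iy=ar$.

If $r=0$, then $u$ lies in $\Sigma$ and the part of~\eqref{eq:pullback}
tangent to $\Sigma$ is
$u'+\nabla f(u)=d\Psi_s(\xi,0)\bigl(\xi'-v(s,(\xi,0)),0\bigr)$.
Differentiating this in the same way gives the formula for $D^0_q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear estimates}\label{sec:linear}

\subsection{Model operator -- uniform inverse}

Write $\zeta=(y,p)=(\xi,r,p)$ and $\xi_0:=E^{-1}q'$. Define the
\textbf{model operator}
$L_\eps\colon W^{1,2}(\R,\R^{n+2})\to L^2(\R,\R^{n+2})\times\R$ by
\[
   L_\eps\zeta:=\bigl(D\xi-br,\;\;\eps p'+ar,\;\;\eps r'+p,\;\;
   \inner{\xi}{\xi_0}\bigr).
\]

\begin{proposition}[Uniform inverse]\label{prop:linear}
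There is $C_0>0$ such that, for all $\eps\in(0,1]$, the operator $L_\eps$
is bijective and
$\norm{\zeta}+\eps\norm{\zeta'}\le C_0\norm{L_\eps\zeta}$.
\end{proposition}

\begin{proof}
Consider the block $B_\eps(r,p):=(\eps p'+ar,\;\eps r'+p)$. Since
$\int(rp)'=0$,
\begin{equation}\label{eq:positive}
   \inner{B_\eps(r,p)}{(r,p)}=\int_\R(ar^2+p^2)\,ds\ge m\norm{(r,p)}^2,
\end{equation}
where $m:=\min\{1,\min_\Sigma|\bn H|^2\}>0$. Thus
$m\norm{(r,p)}\le\norm{B_\eps(r,p)}$. Reading off $\eps r'$ and $\eps p'$
from the definition of $B_\eps$, we get
\[
   \norm{(r,p)}+\eps\norm{(r',p')}\le C\norm{B_\eps(r,p)}.
\]
So $B_\eps\colon W^{1,2}\to L^2$ is injective with closed range. A pair in
$L^2$ orthogonal to the range solves $B_{-\eps}(r,p)=0$ weakly. It
therefore lies in $W^{1,2}$, and it vanishes because~\eqref{eq:positive}
holds for $-\eps$ too. Hence $B_\eps$ is bijective.

By (B2) and Lemma~\ref{le:operators}, the map
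$\xi\mapsto(D\xi,\inner{\xi}{\xi_0})$ is an isomorphism
$W^{1,2}\to L^2\times\R$, and it does not depend on $\eps$. To invert
$L_\eps$, solve first for $(r,p)$ and then for $\xi$. The estimate follows
because $b$ is bounded.
\end{proof}

\begin{corollary}[Lipschitz perturbations]\label{cor:banach}
Let $\eps\in(0,1]$ and let $N\colon L^2\to L^2\times\R$ have Lipschitz
constant at most $1/(2C_0)$. Then $L_\eps\zeta=N(\zeta)$ has exactly one
solution $\zeta\in W^{1,2}$, and
$\norm{\zeta}+\eps\norm{\zeta'}\le2C_0\norm{N(0)}$.
\end{corollary}

\begin{proof}
The map $L_\eps^{-1}N$ is a contraction of $L^2$ with values in $W^{1,2}$.
Its fixed point satisfies
$\norm{\zeta}+\eps\norm{\zeta'}\le C_0\norm{N(0)}+\frac12\norm{\zeta}$.
\end{proof}

\subsection{Image of the adjoint}

The normalization in Theorem~\ref{thm:main} is a single linear condition,
close to $\inner{X}{q'}=0$.

\begin{lemma}[Slice]\label{le:slice}
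For small $\eps>0$ there are $\hat X,\hat p\in L^2$ with
$\norm{\hat X-q'}+\norm{\hat p}\le C\eps$ such that
\[
   \im(D^\eps_q)^*=\bigl\{(X,\ell)\in L^2\;\big|\;
   \inner{X}{\hat X}+\inner{\eps\ell}{\hat p}=0\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $K\zeta:=(0,0,dw(s,0)y,0)$, a bounded operator on $L^2$. For small
$\eps$, Corollary~\ref{cor:banach} applies to $N=\eps K+\text{const}$. So
$L_\eps-\eps K$ is bijective, and its inverse has norm at most $2C_0$ as a
map to $L^2$. By Lemma~\ref{le:operators}, the first three components of
$(L_\eps-\eps K)\zeta$ are those of $D^\eps_q(Iy,p/\eps)$, up to $I$, their
order, and powers of $\eps$. Hence $D^\eps_q$ is onto and has a
one-dimensional kernel.

Put $\zeta_0:=(\xi_0,0,0)$ and define $\hat\zeta=(\hat y,\hat p)$ by
\[
   (L_\eps-\eps K)\hat\zeta=L_\eps\zeta_0=(0,0,0,\norm{\xi_0}^2).
\]
With $\hat X:=I\hat y$, the pair $(\hat X,\hat p/\eps)$ spans
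$\ker D^\eps_q$. Since $(L_\eps-\eps K)(\hat\zeta-\zeta_0)=\eps K\zeta_0$,
we have $\norm{\hat\zeta-\zeta_0}\le C\eps$. This is the stated bound,
because $I(\xi_0,0)=q'$.

Finally, $D^\eps_q$ is the covariant $s$-derivative plus a bounded
operator. It is thus a closed operator in $L^2$ with domain $W^{1,2}$,
and its adjoint is $(D^\eps_q)^*$. As it is onto, the closed range
theorem~\cite[Thm.~2.19]{Bre11} shows that $\im(D^\eps_q)^*$ is the
orthogonal complement of its kernel for the metric $G\oplus\eps^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed point argument -- ambient solutions}\label{sec:fix}

\subsection{Lipschitz estimate}

We suppress the argument $s$ and introduce the Taylor remainders
\[
   \tilde v:=v-A\xi-br,\qquad \tilde h:=h-ar,\qquad \tilde\Theta:=\Theta-Iy .
\]
Let $0<\delta\le\rho$. By the mean value theorem, on the ball
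$|y|\le\delta$ the remainders are Lipschitz in $y$ with constant
$C\delta$, while $w$ and $\Theta$ are Lipschitz with constant $C$.

Let $\zeta=(y,p)\in W^{1,2}$ with $\norm{y}_\infty\le\delta$, and put
$(X,\ell):=(\Theta(y),p/\eps)$. Note that
$\inner{Iy}{q'}=\inner{\xi}{\xi_0}$, because $q'$ is orthogonal to
$\bn H$. So by Lemma~\ref{le:slice} the pair $(X,\ell)$ lies in
$\im(D^\eps_q)^*$ if and only if
\[
   \inner{\xi}{\xi_0}=\sigma(y,p):=-\inner{\tilde\Theta(y)}{q'}
   -\inner{\Theta(y)}{\hat X-q'}-\inner{p}{\hat p}.
\]
This condition and the system~\eqref{eq:system} together are equivalent to
\begin{equation}\label{eq:fixed}
   L_\eps\zeta=N(y,p):=\bigl(\tilde v(y),\;\;-\tilde h(y)-\eps^2\chi(q)',\;\;
   \eps w(y),\;\;\sigma(y,p)\bigr).
\end{equation}

Let $\pi$ be the nearest point projection of $\R^{n+1}$ onto the ball
$|y|\le\delta$; it has Lipschitz constant one. Define $N_\delta$ on all of
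$L^2$ by $N_\delta(\zeta):=N(\pi\circ y,p)$. The pointwise bounds above,
the Cauchy--Schwarz inequality and the bound in Lemma~\ref{le:slice} give
\[
   \norm{N_\delta(\zeta_1)-N_\delta(\zeta_2)}
   \le C_1(\delta+\eps)\norm{\zeta_1-\zeta_2},
   \qquad
   \norm{N_\delta(0)}=\eps^2\norm{\chi(q)'},
\]
with $C_1$ independent of $\delta$ and $\eps$. Here
$\chi(q)'=d\chi(q)q'$ is in $L^2$ by (B2).

Fix $\delta$ with $C_1\delta\le1/(4C_0)$, and let $\eps\le\min\{\delta,1\}$
be small enough for Lemma~\ref{le:slice}. By Corollary~\ref{cor:banach},
the equation
\begin{equation}\label{eq:cut}
   L_\eps\zeta=N_\delta(\zeta)
\end{equation}
has exactly one solution $\zeta\in W^{1,2}$, and
\begin{equation}\label{eq:zeta}
   \norm{\zeta}+\eps\norm{\zeta'}\le C\eps^2,\qquad
   \norm{\zeta}_\infty\le\bigl(2\norm{\zeta}\,\norm{\zeta'}\bigr)^{1/2}
   \le C\eps^{3/2}.
\end{equation}

\subsection{Existence -- definition of $\Tt^\eps$}

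For small $\eps$, the bound~\eqref{eq:zeta} gives
$\norm{y}_\infty\le\delta$. The cutoff is then inactive, so $\zeta$
solves~\eqref{eq:fixed}. As a solution of the ordinary differential
equation~\eqref{eq:system} it is smooth, and as an element of $W^{1,2}$ it
tends to zero at both ends. Therefore $(X,\ell):=(\Theta(y),p/\eps)$ lies
in $\im(D^\eps_q)^*$ and, by Lemma~\ref{le:chart}, satisfies~\eqref{eq:T}.
The bounds~\eqref{eq:bounds} follow from~\eqref{eq:zeta}
and~\eqref{eq:Xy}. This proves (i) for the given $q$.

\subsection{Uniqueness}

Choose $\delta_0\in(0,1]$ so that, for every $s$, the image of the ball
$|y|\le\delta$ under $\Theta(s,\cdot)$ contains the ball $|X|\le\delta_0$.
This choice does not involve $\eps$. For small $\eps$ the pair just
constructed has $\norm{X}_\infty\le\delta_0$.

Now let $(X,\ell)\in\im(D^\eps_q)^*\subset L^2$ be any pair that
satisfies~\eqref{eq:T} and $\norm{X}_\infty\le\delta_0$. Write
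$X=\Theta(y)$ with $\norm{y}_\infty\le\delta$, and put $\zeta:=(y,\eps\ell)$.
Then $\zeta$ lies in $L^2$ by~\eqref{eq:Xy} and solves~\eqref{eq:system}
by Lemma~\ref{le:chart}. Since $|v|+|w|+|h|\le C|y|$, the system shows that
$\zeta'\in L^2$. So $\zeta$ solves~\eqref{eq:fixed}, and it is therefore
the unique solution of~\eqref{eq:cut}. This proves (ii) for the given $q$.

\subsection{Injectivity of $\Tt^\eps$}\label{sec:inj}

Statements (i) and (ii) are invariant under a simultaneous time shift of
$q$ and $(X,\ell)$. So constants that work for $q$ work for all its
shifts, and $\Tt^\eps$ commutes with shifts by (ii). There are finitely
many critical points, so by (B1) only finitely many $q$ have to be
considered. Take the largest $c$, the smallest $\delta_0$, and the
smallest $\eps_0$, and decrease $\eps_0$ until $c\eps_0^{3/2}\le\delta_0$.
Then (i) and (ii) hold with the same constants for all $q$ and all $x^\mp$.

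Let $q_1,\dots,q_k$ represent the elements of $\Mm^0_{x^-,x^+}$ up to
shift. For $i\ne j$ the point $q_i(0)$ lies outside the compact set
$q_j(\R)\cup\{x^-,x^+\}$. So we can decrease $\eps_0$ until
\[
   2c\eps_0^{3/2}<\dist\bigl(q_i(0),q_j(\R)\bigr)
   \qquad\text{for all $i\ne j$ and all $x^\mp$,}
\]
where the distance is that of $M$. Suppose that two elements of
$\Mm^0_{x^-,x^+}$ have the same image. After a common shift they are $q_i$
and $q_j(\cdot+t)$. By~\eqref{eq:bounds} we have
$\dist(q_i(0),q_j(t))\le2c\eps^{3/2}$, so $i=j$. Then $\Tt^\eps(q_i)$ is
invariant under the shift by $t$. Its limits at $-\infty$ and $+\infty$
differ, so $t=0$. This proves (iii) and completes the proof of
Theorem~\ref{thm:main}.\qed

\end{document}
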